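\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\begin{document}
\title{A Short Proof that Simplices Embed into Regular Polygonal Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karamanlis's theorem that each finite affinely independent set is isometric to a subset of a product of regular polygons. The sizes of the polygons are obtained by solving one square system of linear equations. For a set of $n$ points the proof uses $\binom n2$ regular $m$-gons, where $m$ is any sufficiently large integer, and in general no smaller number of polygons will do.
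\end{abstract}

\maketitle

\section{Introduction}

A finite subset $X$ of a Euclidean space is called \emph{Ramsey} if, whatever the finite number of colors, every coloring of a Euclidean space of high enough dimension has a color class containing an isometric copy of $X$. The notion goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who showed that such a set must lie on a sphere.

Two classical theorems supply examples. Frankl and R\"odl \cite{FR} established the Ramsey property for all \emph{simplices}, by which we mean finite affinely independent sets. \Kriz{} \cite{Kriz} established it for every finite set on which some solvable group of isometries acts transitively. Leader, Russell and Walters \cite{LRW} later proposed that the Ramsey sets are those which can be placed inside a finite set with a transitive group of isometries. According to recent preprints, lying on a sphere is not sufficient \cite{Pal}, while the condition of \cite{LRW} is sufficient but not necessary \cite{OAI}.

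Karamanlis \cite{Kar} found that the theorem of Frankl and R\"odl follows from that of \Kriz, because every simplex embeds\footnote{We say that $X$ \emph{embeds into} $Y$ if some map $X\to Y$ preserves all Euclidean distances.} into a set of the following kind.

\begin{defn}[\cite{Kar}]
A \emph{regular polygonal torus} is a Cartesian product $T_1\times\dots\times T_k\subset\R^{2k}$ in which each factor is the vertex set of a regular polygon in $\R^2$. The factors may have different circumradii.
\end{defn}

His result is an ingredient of Behague's theorem \cite{Beh} that nearly all sets then known to be Ramsey embed into sets with a transitive solvable group. Other inductive approaches to simplices have appeared since. Iterating the pyramid construction of Ivan, Leader and Walters \cite{ILW} places a simplex in a set with a transitive solvable group, built from wreath products. The one-point extension theorem of Moore \cite{Moore} and Mirabi \cite{Mir} gives the Ramsey property directly. Neither approach produces a torus, and we know of no earlier proof of the torus embedding other than the one in \cite{Kar}.

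The purpose of this note is to give a simpler proof, which also yields a sharper statement.

\begin{thm}\label{thm:main}
Let $X$ be a simplex with $n\geq2$ points. For every sufficiently large integer $m$, the set $X$ embeds into a product of $\binom n2$ regular $m$-gons.
\end{thm}

The case of a single point being trivial, this contains Karamanlis's theorem. As in \cite{Kar}, it follows that simplices are Ramsey: rotating the factors separately gives a transitive abelian group of isometries of the torus, so \Kriz's theorem applies, and the Ramsey property passes to subsets. In Section~\ref{sec:optimal} we show that the number $\binom n2$ cannot be lowered.

\section{Notation}

Fix $n\geq2$. We write $\|\cdot\|$ for the Euclidean norm, $v(1),\dots,v(n)$ for the coordinates of $v\in\R^n$, and $e_1,\dots,e_n$ for the standard basis. Let $E$ be the set of the $\binom n2$ pairs $ij$ with $1\leq i<j\leq n$. We put
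\[
H=\{v\in\R^n: v(1)+\dots+v(n)=0\},\qquad \ell_{pq}(v)=v(p)-v(q)\quad(pq\in E).
\]
Regular polygons are identified with their vertex sets.

\section{The proof of Theorem \ref{thm:main}}

The proof in \cite{Kar} follows the plan of \cite{FR}. The simplex is first contracted by means of Schoenberg's criterion \cite{Sch}, and the contracted simplex is embedded approximately into a torus. The discrepancy is then realized by an almost regular simplex. This is embedded into a product of regular simplices by a lemma from \cite{FPRR}, and each of those is embedded into a further torus.

We keep only one idea from that proof, namely that a large polygon with short sides resembles a line. We project the simplex onto $\binom n2$ lines and replace each line by such a polygon. There are as many polygons as distances, so the error can be removed just by rescaling the polygons. No contraction, auxiliary simplex or quantitative error estimate is needed.

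The linear algebra involved has well-known precedents. Lemma~\ref{lem:system} is a form of the classical fact that the root lattice $A_{n-1}$ is perfect and eutactic (see \cite{Mar}). Writing a metric as a positive combination of squares of linear forms, with coefficients that stay positive under perturbation, is a standard device in work on Nash's embedding theorem \cite{Nash,CDS}. A similar positivity argument near the regular simplex is used in \cite{FR}. We prove everything that we need.

\subsection{A line is a limit of regular polygons}

The first lemma is a qualitative version of the approximation used in \cite{Kar}.

\begin{lem}\label{lem:line}
There are regular $m$-gons $T_m\subset\R^2$ and maps $w_m:\R\to T_m$, for $m\geq3$, such that $w_m(t)\to(t,0)$ as $m\to\infty$ for every $t\in\R$.
\end{lem}

\begin{proof}
Let $r=\sqrt m/(2\pi)$. The points $r(\sin\theta,\,1-\cos\theta)$, where $\theta$ runs over the integer multiples of $2\pi/m$, form a regular $m$-gon $T_m$. Let $w_m(t)$ be the vertex with $\theta=2\pi\lfloor t\sqrt m\rfloor/m$. For fixed $t$ we have $r\theta=\lfloor t\sqrt m\rfloor/\sqrt m\to t$ and $\theta\to0$. Hence $w_m(t)=(r\theta,0)+O(r\theta^2)\to(t,0)$.
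\end{proof}

\subsection{A simplex determines an invertible linear system}

The next lemma is the only place where affine independence is used.

\begin{lem}\label{lem:system}
Let $x_1,\dots,x_n\in H$ be affinely independent. Then the square system
\begin{equation}\label{eq:lines}
\sum_{pq\in E}c_{pq}\bigl(\ell_{pq}(x_i)-\ell_{pq}(x_j)\bigr)^2=\|x_i-x_j\|^2\qquad(ij\in E)
\end{equation}
in the unknowns $c_{pq}$ has an invertible matrix, and its solution is $c_{pq}=1/n$ for all $pq\in E$.
\end{lem}

\begin{proof}
For $v\in H$ we have
\[
\sum_{pq\in E}\ell_{pq}(v)^2=n\sum_{p=1}^n v(p)^2-\Bigl(\sum_{p=1}^n v(p)\Bigr)^2=n\|v\|^2 .
\]
Taking $v=x_i-x_j$ shows that $c_{pq}=1/n$ is a solution.

Now let $(c_{pq})$ solve the homogeneous system. This says that the symmetric bilinear form $B(u,v)=\sum_{pq\in E}c_{pq}\ell_{pq}(u)\ell_{pq}(v)$ on $\R^n$ satisfies $B(v,v)=0$ whenever $v=x_i-x_j$. The vectors $b_i=x_i-x_n$, $i<n$, form a basis of $H$, and
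\[
2B(b_i,b_j)=B(b_i,b_i)+B(b_j,b_j)-B(b_i-b_j,b_i-b_j)=0\qquad(i,j<n).
\]
The vector $b_n=(1,\dots,1)$ completes them to a basis of $\R^n$, and $B(b_n,\cdot)=0$ because every $\ell_{pq}$ vanishes at $b_n$. Thus $B=0$, and so $c_{pq}=-B(e_p,e_q)=0$ for all $pq\in E$.
\end{proof}

\subsection{The lines can be replaced by polygons}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $H$ and the affine hull of $X$ have dimension $n-1$, so we may assume that $X=\{x_1,\dots,x_n\}\subset H$. Consider the system
\begin{equation}\label{eq:polygons}
\sum_{pq\in E}c_{pq}\bigl\|w_m(\ell_{pq}(x_i))-w_m(\ell_{pq}(x_j))\bigr\|^2=\|x_i-x_j\|^2\qquad(ij\in E).
\end{equation}
By Lemma~\ref{lem:line}, its matrix tends to the matrix of \eqref{eq:lines} as $m\to\infty$. By Lemma~\ref{lem:system} and the continuity of matrix inversion, for all large $m$ it has a unique solution, and this solution tends to $(1/n,\dots,1/n)$. In particular, for all large $m$ every $c_{pq}$ is positive. Then \eqref{eq:polygons} says exactly that
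\[
x\longmapsto\bigl(\sqrt{c_{pq}}\;w_m(\ell_{pq}(x))\bigr)_{pq\in E}
\]
is an isometric embedding of $X$ into $\prod_{pq\in E}\sqrt{c_{pq}}\,T_m$, which is a product of $\binom n2$ regular $m$-gons.
\end{proof}

\begin{rem}
The proof has a geometric interpretation. The vectors $(\|y_i-y_j\|^2)_{ij\in E}$ of $n$-tuples in regular polygonal tori form a convex cone, since tori can be rescaled and multiplied. By Lemma~\ref{lem:line}, applied to each coordinate, its closure contains the corresponding vector of every Euclidean $n$-tuple. Simplices give interior points of this closure, as positive definiteness of the Gram matrix is an open condition, and a convex subset of $\R^E$ contains the interior of its closure. Lemma~\ref{lem:system} replaces this appeal to convexity by an explicit choice of $\binom n2$ generators.
\end{rem}

\section{The number of polygons is optimal}\label{sec:optimal}

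We finish with a complement to Theorem~\ref{thm:main}. Here the polygons may have different numbers of vertices.

\begin{prop}
For Lebesgue almost every $(x_1,\dots,x_n)\in(\R^{n-1})^n$, the set $\{x_1,\dots,x_n\}$ is a simplex with $n$ points that embeds into no product of fewer than $\binom n2$ regular polygons.
\end{prop}

\begin{proof}
Almost every such $n$-tuple is affinely independent. The squared distances between vertices of regular polygons of circumradius $1$ belong to the countable set $S=\{4\sin^2(\pi s):s\in\mathbb{Q}\}$. If the points embed into a product of $k$ regular polygons with circumradii $r_1,\dots,r_k$, then
\[
\bigl(\|x_i-x_j\|^2\bigr)_{ij\in E}=r_1^2g_1+\dots+r_k^2g_k\qquad\text{for some }g_1,\dots,g_k\in S^E.
\]
There are countably many choices of $k<\binom n2$ and $g_1,\dots,g_k$. For each of them fix a nonzero $a\in\R^E$ orthogonal to $g_1,\dots,g_k$. The displayed equation then forces $\sum_{ij\in E}a_{ij}\|x_i-x_j\|^2=0$. The left side is a nonzero polynomial in the coordinates of the points, since the coefficient of $x_i(1)x_j(1)$ is $-2a_{ij}$. Its zero set has measure zero, and so does a countable union of such sets.
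\end{proof}

\end{document}
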